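# Cantor models for all systems with the marker property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Downarowicz, Jin, Lusky and Qiao asked whether every aperiodic topological system has a zero-dimensional model with the same simplex of invariant measures and isomorphic corresponding measures. We prove this for every system with the marker property, in particular for every infinite minimal system. There is no assumption on the simplex, the entropy or the mean dimension. We also prove a countable union theorem that contains their main result.

## 1. Introduction

A *system* $(X,T)$ is a homeomorphism of a compact metric space, and $M(X)$ is its simplex of invariant probability measures. Following [DJLQ], an *assignment* $\Phi$ attaches a measure-preserving system to each point of a metrizable Choquet simplex $K$. It is ergodic at extreme points and compatible with barycentric decomposition.

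The assignment is *embedded* in $X$ if there is an affine homeomorphism $G$ from $K$ onto a closed face of $M(X)$ with $(X,G(e),T)\cong\Phi(e)$ for all $e\in\operatorname{ex}K$. The isomorphism then holds at all points of $K$. It is *realized* in $X$ if $G$ is onto $M(X)$. Question (\*) of [DJLQ] asks whether the natural assignment $\mu\mapsto(X,\mu,T)$ of every aperiodic system can be realized in a zero-dimensional system.

**Previous results.** Kornfeld and Ormes [KO] treated countable $\operatorname{ex}K$. The main theorem of [DJLQ] treats countable unions of compact zero-dimensional sets, each spanning a face that embeds in some system.

The other positive results I know go through the small boundary property (SBP). It holds for:

- systems with the marker property and mean dimension zero [Li, GLT];
- minimal systems whose ergodic measures form a finite-dimensional compact set [KKP];
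- systems with the uniform Rokhlin property whose ergodic measures form a compact set [EN].

The SBP forces mean dimension zero [LW]. For general systems, the zero-dimensional extensions of [DH] preserve the simplex and the entropy function, but need not preserve isomorphism types.

**New results.** A *base of height $H$* is a closed set $B$ with $B,TB,\dots,T^{H-1}B$ disjoint. The system has the *uniform Rokhlin property* (URP, cf. [Ni]) if for all $H$ and $\eta>0$ there is such a base with $\mu(\bigcup_{i<H}T^iB)>1-\eta$ for all $\mu\in M(X)$.

It has the *marker property* if for every $N$ there is an open set $U$ whose translates cover $X$ and with $U\cap T^iU=\emptyset$ for $0<i<N$. This implies the URP (Lemma 2.1). It holds for all extensions of infinite minimal systems and of aperiodic finite-dimensional systems [Li, Gu].

**Theorem A.** *Let $(X,T)$ have the URP. There are a minimal Cantor system $(Y,S)$ and an affine homeomorphism $G:M(X)\to M(Y)$ such that $(X,\mu,T)\cong(Y,G\mu,S)$ for every $\mu$.*

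This covers the minimal systems of positive mean dimension in [LW], and the product of the Hilbert cube shift with an odometer. These fail the SBP.

A space is a *C-space* if for every sequence of open covers $\mathcal U_j$ there are disjoint open families $\mathcal V_j$ refining $\mathcal U_j$ whose union is a cover. Finite-dimensional and countable-dimensional compacta are C-spaces.

**Theorem B.** *Let $\Phi$ be an aperiodic assignment on $K$, and let $K_1,K_2,\dots$ be closed faces covering $\operatorname{ex}K$. Suppose that each $\Phi|_{K_n}$ embeds in a system $X_n$, and that for each $n$ one of the following holds:*

*(a) $X_n$ has the URP;*

*(b) $\operatorname{ex}K_n$ is a compact C-space;*

*(c) $\Phi(e)$ has infinite entropy for all $e\in\operatorname{ex}K_n$;*

*(d) $X_n$ is zero-dimensional.*

*Then $\Phi$ is realized in a minimal Cantor system.*

The main theorem of [DJLQ] is the zero-dimensional instance of (b). Case (d) proves their Conjecture (A) whenever the faces cover the extreme points, without its disjointness and diameter hypotheses. I do not settle (\*) for systems that lack the URP and fall outside Theorem B.

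**Idea of the proof.** The product of $X$ with independent Gaussian noise has a zero-dimensional model. We repeatedly replace noise by functions of the point, while almost preserving all statistics. The noise left over is bounded by the number of real parameters on which the construction still depends (Section 4). For measures of finite entropy these parameters can be rounded to finitely many values (Section 3). For each ergodic measure, either all noise disappears, or the construction stops and leaves an independent Bernoulli factor. The second case forces infinite entropy, and Austin's weak Pinsker theorem then absorbs that factor.

## 2. Tools

We cite three results.

**(R1)** [D08, Theorem 4.1], [D06]. An aperiodic assignment embedded in a zero-dimensional system can be realized in a minimal Cantor system.

**(R2)** [Au]. Every ergodic automorphism is the product of a Bernoulli shift and a system of entropy less than $1$. By Ornstein's isomorphism theorem, an ergodic automorphism of infinite entropy is therefore isomorphic to its product with any Bernoulli shift.

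**(R3)** [La]. Consider a lower semicontinuous multifunction with convex graph from a simplex to the nonempty closed convex subsets of a Fréchet space. Every continuous affine selection on a closed face extends to one on the whole simplex.

A continuous affine map $K\to M(Y)$ that sends extreme points injectively to ergodic measures is a homeomorphism onto a closed face. This follows from uniqueness of the ergodic decomposition.

Write $[t]=\min(1,\max(0,t))$ and $\operatorname{cap}g=\sup_{\mu\in M(X)}\int g\,d\mu$. Shifts are denoted by $\sigma$. We use two standard facts.

**(F1)** If $g$ is continuous and $\eta>0$, its sum over any orbit segment of length $n$ is at most $(\operatorname{cap}g+\eta)n+C(g,\eta)$. If $Y$ is closed, there is a continuous $c:X\to[0,1]$, equal to $1$ near $Y$, with $\operatorname{cap}c<\operatorname{cap}1_Y+\eta$.

**(F2)** Let $\mu$ be ergodic and let $g_m\to g$ boundedly a.e. For a.e. $x$, the averages of $g_m(T^ix)$ over any intervals $I_m\ni0$ with $|I_m|\to\infty$ tend to $\int g\,d\mu$. (Apply the ergodic theorem to $g$ and to $\sup_{m\ge n}|g_m-g|$.)

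The next two lemmas are known in substance; the arguments go back to [Li].

**Lemma 2.1.** *The marker property implies the URP.*

*Proof.* Take $U$ as in the definition. Choose a continuous $\chi:X\to[0,1]$, vanishing off $U$, such that every orbit visits $\{\chi=1\}$ with bounded gaps. The recursion $n(x)=(1-\chi(x))(1+n(T^{-1}x))$ defines a continuous function. For a small irrational $\eta>0$ put
$$B=\{x:\ n(x)\in[0,1-\eta]+(H+\eta)\mathbb Z,\ \ T^ix\notin U\text{ for }0\le i<H\}.$$
This is a base of height $H$. Between visits to $U$, the function $n$ increases by $1$ at each step, so it equidistributes modulo $H+\eta$. As $N\to\infty$, the tower covers a proportion at least $H(1-\eta)/(H+\eta)-o(1)$ of every orbit. ∎

**Lemma 2.2.** *Let $\Delta$ be a compact set of invariant measures of a homeomorphism of a Polish space $Y$. Let $\mathcal A\subset C_b(Y)$ be a closed subspace containing the constants and a countable separating family. Suppose that for every $\varepsilon>0$ the set*
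$$\{g\in\mathcal A:\ \nu(g=0)<\varepsilon\text{ for all }\nu\in\Delta\}$$
*is dense. Then there is an equivariant Borel injection of $Y$ into a zero-dimensional system whose push-forward map is continuous on the set of barycenters of $\Delta$.*

*Proof.* These sets are open, by Dini's argument applied to the upper semicontinuous functions $\nu\mapsto\nu(|g|\le t)$. So the functions whose zero sets are null for all $\nu\in\Delta$ are dense in $\mathcal A$. Choose countably many of them, $g_j$, approximating every $f-r$, with $f$ in the separating family and $r$ rational. Code a point by its itinerary through the sets $\{g_j>0\}$. This map is injective, and it is continuous almost everywhere for every barycenter of $\Delta$. ∎

In Sections 3–7, $X$ has the URP.

## 3. Small boundaries for measures of finite entropy

Call a Borel set *negligible* if it is null for every ergodic measure of finite entropy.

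**Theorem 3.1.** *Any two disjoint closed subsets of $X$ lie in disjoint open sets whose union has negligible complement.*

Let $\mathcal W$ be the space of continuous paths $[0,\infty)\to\mathbb R$ starting at $0$, with Wiener measure $\mathbf w$. Put
$$(w\oplus_\theta v)(t)=w(\min(t,\theta))+v((t-\theta)^+),\qquad w\oplus_\infty v=w.$$
For $V:X\to\mathcal W$, let $\operatorname{law}_\mu V$ be the law of $(V(T^ix))_{i\in\mathbb Z}$.

**Lemma 3.2.** *For every neighbourhood $\mathcal N$ of $\mathbf w^{\mathbb Z}$ there are a continuous $\xi:X\to\mathcal W$, a number $\eta>0$ and a neighbourhood $\mathcal N'$ of $\mathbf w^{\mathbb Z}$ such that, for all $\mu\in M(X)$:*

- *$\operatorname{law}_\mu\xi\in\mathcal N$;*
- *if $\theta:X\to[0,1]$ satisfies $|\theta\circ T-\theta|\le\eta$ and $\operatorname{law}_\mu V\in\mathcal N'$, then $\operatorname{law}_\mu(\xi\oplus_\theta V)\in\mathcal N$.*

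*Proof.* We may take $\mathcal N=\{\nu:|\int g\,d\nu|<5\varepsilon\}$. Here $g$ is a continuous vector-valued function of the sites $0,\dots,r$, with $|g|\le1$ and $\int g\,d\mathbf w^{\mathbb Z}=0$. For $w,v\in\mathcal W^H$ put
$$\Xi(w,v)=\sup_{\theta\in[0,1]\cup\{\infty\}}\Big|\frac1H\sum_{i<H-r}g\big(\sigma^i(w\oplus_\theta v)\big)\Big|.$$
For independent Wiener samples, $\mathbb E\,\Xi\to0$ as $H\to\infty$. This is the law of large numbers in a separable Banach space, applied to $r+1$ i.i.d. subsequences. Fix a word $w$ with $\mathbb E_v\Xi(w,v)<\varepsilon$.

Changing one $v_i$ changes $\Xi$ by at most $2(r+1)/H$. By McDiarmid's inequality, $\mathbb P_v(\Xi\ge2\varepsilon)<\varepsilon/H$ for large $H$. Also take $r/H<\varepsilon$.

Let $\mathcal E_\eta$ consist of those $v$ for which the displayed average has norm at least $2\varepsilon$ for some site-dependent $\theta_i\in[0,1]$ with $|\theta_{i+1}-\theta_i|\le\eta$. These closed sets decrease to a subset of $\{\Xi\ge2\varepsilon\}$ as $\eta\to0$. Fix $\eta$ with $\mathbb P(\mathcal E_\eta)<\varepsilon/H$, and put $\mathcal N'=\{\nu:\nu(\mathcal E_\eta)<\varepsilon/H\}$.

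Choose a base $B$ of height $H$ whose tower has measure greater than $1-\varepsilon$ for all $\mu$. Choose a continuous $\xi$ equal to $w_i$ on $T^iB$. The columns along which $V$ reads a word in $\mathcal E_\eta$ have total measure less than $\varepsilon$. Summing $g$ over columns gives the second assertion, and the case $\theta=\infty$ gives the first. ∎

*Proof of Theorem 3.1.* Put $h=(1+\sin)/2$ and
$$\mathfrak a(b,w)=\int_0^\infty e^{-s}h(b+w(s))\,ds.$$
For each $b$ this has a nonatomic law under $\mathbf w$. Indeed, write $w(s)=w'(s)+G\min(s,1)$, where $G=w(1)$ is independent of $w'$. As a function of $G$, the integral is the Fourier transform of a measure on $[-1,1]$ with nonzero density on $(0,1)$. It is thus analytic and nonconstant.

*A compact set of laws.* Let $E=[-1,2]\times\mathbb R/2\pi\mathbb Z$, with points $z=(u,b)$. Let $\kappa:[-1,2]\to[0,1]$ be continuous, equal to $1$ on $[0,1]$ and to $0$ at $-1$ and $2$. Let $\mathcal C$ be the closed set of laws on $(E\times\mathcal W)^{\mathbb Z}$ satisfying
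$$\mathbb P\big(u_0=\mathfrak a(b_0,w_0)\big)\ge\tfrac12\,\mathbb E\,\kappa(u_0).$$
Let $\mathcal B$ be the set of first marginals of those stationary members of $\mathcal C$ whose second marginal is $\mathbf w^{\mathbb Z}$. It is compact and nonempty.

If $\nu\in\mathcal B$ has finite entropy, then $\int\kappa(u_0)\,d\nu=0$. To see this, take finite partitions $P$ of $E$ and $P'$ of $\mathcal W$. Independence of the $w_i$ gives, for mutual information,
$$n\,I(P_0;P'_0)\le I(P_{[0,n)};P'_{[0,n)})\le H(P_{[0,n)}).$$
Hence $I(z_0;w_0)<\infty$. The law of $(z_0,w_0)$ is then absolutely continuous with respect to the product of its marginals, so $u_0=\mathfrak a(b_0,w_0)$ has probability zero.

*Construction.* Let $f:X\to[-1,2]$ be continuous and equal to $-1$ and $2$ on the two given closed sets. We choose continuous $\xi_m:X\to\mathcal W$ and $\theta_m:X\to[0,1]$. Put $t_m=\theta_1+\dots+\theta_m$, and let $\beta_x$ be the concatenation of the paths $\xi_m(x)|_{[0,\theta_m(x)]}$. Define
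$$a_m=\int_0^{t_m}e^{-s}h(\beta_x(s))\,ds,\qquad z_m=\big(e^{t_m}(f-a_m),\ \beta_x(t_m)\big),$$
with the first coordinate truncated to $[-1,2]$. The intervals $[a_m,a_m+e^{-t_m}]$ are nested in $[0,1]$. So the open sets $\bigcup_m\{f<a_m\}$ and $\bigcup_m\{f>a_m+e^{-t_m}\}$ are disjoint and contain the given closed sets. Let $F$ be the complement of their union.

Use a standard weighted-sum metric on laws on $E^{\mathbb Z}$. By compactness there is a neighbourhood $\mathcal O_m$ of $\mathbf w^{\mathbb Z}$ with the following property. Every sufficiently long empirical measure that lies in $\mathcal C$ and has second marginal in $\mathcal O_m$ has first marginal within $1/m$ of $\mathcal B$.

By the law of large numbers and subadditivity, there is a closed neighbourhood $\mathcal N_m$ of $\mathbf w^{\mathbb Z}$ such that, uniformly over its stationary members, empirical measures of any sufficiently large length lie in $\mathcal O_m$ with probability at least $1-2^{-m}$. Take the $\mathcal N_m$ shrinking to $\mathbf w^{\mathbb Z}$, with $\mathcal N_m\subset\mathcal N'_{m-1}$. Lemma 3.2 gives $\xi_m,\eta_m,\mathcal N'_m$.

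Let $\nu_m(x)$ be the empirical measure of length $L_m$ of $(z_{m-1}(T^ix))_i$, and put
$$\theta_m=[\,m\operatorname{dist}(\nu_m,\mathcal B)-1\,].$$
Take $L_m\ge m$ large enough for the two preceding paragraphs, and so that $|\theta_m\circ T-\theta_m|\le\min(\eta_m,2^{-m})$.

Put $V_{M,M}=\xi_M$ and $V_{m,M}=\xi_m\oplus_{\theta_m}V_{m+1,M}$. Downward induction gives $\operatorname{law}_\mu V_{m,M}\in\mathcal N_m$ for all $\mu$.

*$F$ is negligible.* Suppose that $\mu$ is ergodic, has finite entropy, and $\mu(F)>0$. The event $\{t_m\to\infty\}$ is invariant, so there are two cases.

Suppose first that $t_m\to\infty$ a.e. Then $V_m=\lim_MV_{m,M}$ has law in $\mathcal N_m$. On $F$, the pair $(z_{m-1},V_m)$ satisfies $u=\mathfrak a(b,w)$. The function $\kappa$ of the first coordinate of $z_m$ tends to $1_F$. By (F2) and Borel–Cantelli, almost surely the length-$L_m$ empirical measure of $(z_{m-1},V_m)$ eventually lies in $\mathcal C$ and has second marginal in $\mathcal O_m$. Thus $\theta_m=0$ eventually, a contradiction.

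Suppose instead that $t_m$ converges a.e. Since
$$\beta_x(t_M)-\beta_x(t_{m-1})=V_{m,M}(t_M-t_{m-1}),$$
the functions $z_m$ converge in probability. The limiting process is a factor of $\mu$, so its law $\nu$ has finite entropy. Also $\int\kappa(u_0)\,d\nu\ge\mu(F)>0$, so $\nu\notin\mathcal B$. But $\nu_m\to\nu$ in probability, so $\theta_m\to1$ in probability, again a contradiction. ∎

## 4. Removing Gaussian noise

Let $\Pi$ be a finite-dimensional unit cube and $\Gamma\subset[0,1]$ a finite set. For $p\in\Pi$, let $\dim p$ be the number of its coordinates outside $\Gamma$.

**Lemma 4.1.** *Let $F_1,\dots,F_L:\Pi\times\mathbb R^N\to\mathbb R$ be finite sums of products $c(p)g(w)$, with $c$ continuous and $g$ smooth and bounded with all derivatives bounded. Let $w$ be standard Gaussian and $\eta>0$. There are continuous vectors $W(p)$ and symmetric matrices $0\le\Sigma(p)\le I$ such that, for all $p$ and $k$,*
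$$\big|\mathbb EF_k(p,W(p)+\Sigma(p)^{1/2}w)-\mathbb EF_k(p,w)\big|<\eta,\qquad \operatorname{tr}\Sigma(p)\le\dim p+L+1.$$

The trace bound does not depend on $N$. The update in the proof is a deterministic relative of Eldan's stochastic localization [El].

*Proof.* We may assume the functions $c$ are Lipschitz. Let $E(p,W,\Sigma)\in\mathbb R^L$ be the vector of expectations and $A$ its derivative in $W$. If $vv^\top\le\Sigma$, then uniformly
$$E(p,W+v,\Sigma-vv^\top)-E(p,W,\Sigma)=Av+O(|v|^3).\tag{1}$$
Indeed, put $h(t)=E(p,W+tv,\Sigma-vv^\top)$ and let $G$ be a standard normal variable. Then $E(p,W,\Sigma)=\mathbb Eh(G)$ and $Av=\mathbb Eh'(G)$, and Taylor's formula at $0$ gives (1).

Start from $W=0$, $\Sigma=I$. Put $\kappa=1/(2N)$ and take a small $\delta>0$. Given Lipschitz functions $W$ and $\Sigma$, let
$$Z=\{p:\operatorname{tr}\Sigma(p)\ge\dim p+L+1\}.$$
This set is closed. On $Z$, at least $\dim p+L+1$ eigenvalues of $\Sigma$ are at least $\kappa$. Hence
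$$P=\Sigma A^\top A\Sigma+(\kappa I-\Sigma)_+$$
has a kernel of dimension at least $\dim p+1$ there. So the Lipschitz matrix function $C=(\delta^4I-P)_+$ has rank at least $\dim p+1$ on $Z$.

For almost every $u\in\mathbb R^N$ we have $C(p)u\ne0$ throughout $Z$. To check this, take a $d$-dimensional slice of $\Pi$ obtained by fixing the other coordinates in $\Gamma$. Cover the part where the $(d+1)$-st largest eigenvalue of $C$ is at least $1/j$ by $O(r^{-d})$ balls of radius $r$. The vectors in the unit ball that are annihilated somewhere in one such ball have volume $O(r^{d+1})$. Let $r\to0$, then take the union over $j$ and over the slices.

Fix such a $u$. Put $\xi=Cu/\max(|Cu|,\min_Z|Cu|)$ and $v=\delta\Sigma\xi$. Then $|\xi|\le1$ and $\langle P\xi,\xi\rangle\le\delta^4$. Therefore $vv^\top\le\Sigma$ and $|Av|\le\delta^3$ everywhere. On $Z$ we have $|\xi|=1$, so $|v|\ge\delta\kappa/2$.

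Replace $(W,\Sigma)$ by $(W+v,\Sigma-vv^\top)$ and repeat. The trace never increases, and it drops by at least $\delta^2\kappa^2/4$ on $Z$. So $Z$ is empty after $O(\delta^{-2})$ steps. By (1), the total error is $O(\delta)$. ∎

## 5. One substitution

Embed $X$ in $Q=[0,1]^{\mathbb N}$, and identify $x\in X$ with its orbit in $Q^{\mathbb Z}$. Whenever a continuous function $X\to[0,1]$ is evaluated on $Q$, a continuous $[0,1]$-valued extension has been fixed. Put $\mathcal X(s)=Q^{\mathbb Z}\times(\mathbb R^s)^{\mathbb Z}$, and let $\gamma$ be the i.i.d. standard Gaussian law. A bounded metric on $\mathcal X(s)$ also denotes the associated Kantorovich distance on laws. Put $\vartheta(t)=[3t-1]$.

Fix the following objects:

- integers $s,R\ge1$, a number $\varepsilon>0$, and a bounded compatible metric $d$ on $\mathcal X(s)$;
- a continuous $V:X\to[0,1]^J$, a finite set $\Gamma\ni0,1$, and a continuous $D$ such that at most $D(x)$ coordinates of $V(x)$ lie outside $\Gamma$;
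- a finite family $\mathcal Q\subset C(Q,[0,1])$ whose restrictions to $X$ are continuous functions of $V$.

The laws $\mu\times\gamma$ form a compact set. So there are tests $\varphi_k(y)g_k(\omega)$, $k\le L$, and $\eta>0$, such that a law whose test integrals are within $\eta$ of those of $\mu\times\gamma$ is within $\varepsilon$ of $\mu\times\gamma$. Here $0\le\varphi_k\le1$ is continuous, $|g_k|\le1$ is smooth with bounded derivatives, and both depend only on the sites in $[-r,r]$.

Let $B$ be a base of height $H$, and let $\ell:X\to[0,H]$ be continuous and zero off $B$. The *active interval* of $x\in B$ is $I(x)=\{0\le i<H:\ i\le\ell(x)\}$. Define a closed set and an open set:
$$A=\{T^ix:x\in B,\ i\in I(x)\},\qquad A^\circ=\{T^ix:x\in B,\ R\le i<\ell(x)-R-1\}.$$
Let $\chi:X\to[0,1]$ be continuous and equal to $1$ on $\bigcup_{|j|\le R}T^jA$. Put
$$b=\ell/H,\qquad e_k(x)=\frac1H\sum_{0\le i<H}[\ell(x)-i]\,\varphi_k(T^ix),\qquad q=\big(\chi,\ b,\ e,\ \min(\vartheta\chi,V)\big).$$
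Minima are taken coordinatewise.

**Proposition 5.1.** *If $H$ is large in terms of the fixed objects alone, there is a continuous equivariant map $\Theta:\mathcal X(2s+2)\to\mathcal X(s)$ with these properties.*

**(S1)** *The entry $\Theta(y,\omega)_0$ is a continuous function of $y_0$ and of $q(y_i),\omega_i$ for $|i|\le H+R$, defined for arbitrary $q$-values in the cube. It does not use the last coordinate of $\omega$, called the spare. The noise part of $\Theta$ is an affine map $\Lambda^y\omega$, with linear part $S^y$, whose coefficients depend only on the $q$-values.*

**(S2)** *If $\chi(y_0)\le1/3$, then at the sites $|i|\le R$ the map $\Theta$ just retains $y_i$ and the first $s$ coordinates of $\omega_i$. The same holds at site $0$ if $y\in X\setminus A$. If the $q$-values are those of the orbit of a point of $A^\circ$, the entries at $|i|\le R$ do not otherwise depend on $y$.*

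**(S3)** *For $x\in X$, the operator $S^x$ is a contraction on $\ell^2$. For $x\in B$, its rows at the sites $0\le i\le\ell(x)-1$ have total squared norm at most $\sum_{i\in I(x)}D(T^ix)+J+2L+2$.*

**(S4)** *For all $\mu\in M(X)$ we have $d(\Theta_*(\mu\times\gamma),\mu\times\gamma)\le\varepsilon$. If $(x,\omega)$ has law $\mu\times\gamma$ and $(x',\omega')=\Theta(x,\omega)$, then $\mathbb E|g(x'_0)-g(x)|\le\varepsilon$ for all $g\in\mathcal Q$.*

*Proof.* Write $\tilde V$ for the last block of $q$. For $y\in Q^{\mathbb Z}$ put $\ell_j=Hb(y_j)$ and
$$\pi_j(y)=\Big(b(y_j),\ e(y_j),\ \big(\min([\ell_j-i],\tilde V(y_{j+i}))\big)_{0\le i<H}\Big).$$
This is a point of a cube $\Pi$. For $x\in B$,
$$\dim\pi_0(x)\le1+L+J+\sum_{i\in I(x)}D(T^ix).\tag{2}$$

Take a fine finite partition of unity $(\psi_u)$ on $\Pi$. Choose points $x^u\in X$ such that $\psi_u(\pi_0(x))>0$, for $x\in X$, implies $\|\pi_0(x^u)-\pi_0(x)\|_\infty<\delta$. Here $\delta<1/H$ is so small that $\delta$-close values of $V$ give $\varepsilon/2$-close values of every $g\in\mathcal Q$.

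Choose continuous $\beta_u(p,t)\ge0$ with sum $1$ such that, for a standard normal variable $t$,
$$\sum_u\big|\mathbb P(\beta_u(p,t)=1)-\psi_u(p)\big|\le1/H.$$
Slightly smoothing the usual sampling by consecutive intervals does this.

Apply Lemma 4.1, with accuracy $1/H$ and $w\in(\mathbb R^s)^H$, to
$$F_k(p,w)=\sum_u\psi_u(p)\,\frac1H\sum_{r\le i\le\ell(x^u)-r-1}\varphi_k(T^ix^u)\,g_k(\sigma^iw).$$

Split $\omega$ as $(\omega^{\rm old},\omega^{\rm new},\omega^{\rm sel},\omega^{\rm spare})$, of dimensions $s,s,1,1$. For $-H<j\le0$ put
$$\alpha_j=[\ell_j+j]\min_{|i|\le R}\vartheta\chi(y_i),\qquad \alpha=\sum_j\alpha_j.$$
Define $\Theta(y,\omega)_0=(y'_0,\omega'_0)$ by
$$y'_0=(1-\alpha)y_0+\sum_j\alpha_j\sum_u\beta_u(\pi_j,\omega_j^{\rm sel})\,T^{-j}x^u,$$
$$\omega'_0=(1-\alpha)\omega_0^{\rm old}+\sum_j\alpha_j\big(W(\pi_j)+\Sigma(\pi_j)^{1/2}\omega^{\rm new}_{[j,j+H)}\big)_{-j},$$
with the coordinates of $y_0'$ truncated to $[0,1]$.

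On an orbit, at most one $\alpha_j$ is nonzero, and $\alpha=[\ell(x)-i]$ at level $i$ of the column over $x\in B$. This gives (S1) and (S2). On each column,
$$S^x(S^x)^\top=(1-\alpha)^2+\alpha\Sigma\alpha\le I,$$
with $\alpha$ read as a diagonal matrix. Together with (2), this gives (S3).

For (S4), fix $x\in B$. Sum the $k$-th test of the output over $r\le i\le\ell(x)-r-1$ and divide by $H$. Up to errors $O((r+1)/H)$, the expectation equals, in turn,
$$\mathbb EF_k(\pi_0,W+\Sigma^{1/2}w),\qquad \mathbb EF_k(\pi_0,w),\qquad e_k(x)\int g_k\,d\gamma.$$
The unmodified process gives the last value too, up to the same error. Sites at distance more than $r$ from all active intervals are unchanged. There are $O(r+1)$ remaining sites per column, and $\mu(B)\le1/H$. So the test integrals change by $O((r+1)/H)<\eta$.

Finally, outside an event of probability $O(1/H)$, either $x'_0=x$, or $x'_0\in X$ and $V(x'_0)$ is $\delta$-close to $V(x)$. This gives the last assertion. ∎

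## 6. The construction

We build maps $\Theta_m:\mathcal X_m\to\mathcal X_{m-1}$, where $\mathcal X_m=\mathcal X(s_m)$ and $s_m=2s_{m-1}+2$. Start with $s_0=R_0=1$, $\rho_0=1/8$, $\varepsilon_1=1/2$, and a bounded complete compatible metric $d_0$. Fix a dense sequence $(f^k)_{k\ge1}$ in $C(X,[0,1])$. Empty maxima are $0$ and empty minima are $1$.

### 6.1. Parameters and variances

A *parameter* $p$ born at stage $k$ has, for each $m\ge k$:

- a continuous version $p_m:X\to[0,1]$;
- a closed set $F_m(p)$, off which $p_m$ takes finitely many values;
- a continuous *cost* $c_m(p):X\to[0,1]$, equal to $1$ on $F_m(p)$.

The sets and the costs decrease with $m$. All versions will stay within $1/8$ of the first.

The parameters born at stage $k$ are $f^k$, *masks* $a^{j,k}$ for $1\le j<k$, and $\chi^k$, $b^k$ and the coordinates of $e^k$. All except $f^k$ are called *auxiliary*. The masks $a^{j,k}$ mark the places where later substitutions must preserve $f^j$.

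For $l\le m$, let $V^l_m$ list the time-$m$ versions of the auxiliary parameters born before stage $l$, together with the functions
$$\min\Big(f^k_m,\ \max_{k<n<l}\vartheta a_m^{k,n}\Big),\qquad k<l.\tag{3}$$
Put
$$V_m=V_m^m,\qquad q^l_m=\big(\chi^l_m,\ b^l_m,\ e^l_m,\ \min(\vartheta\chi^l_m,V^l_m)\big),\qquad q^l=q^l_l.$$
For $l<m$, both $V^l_m$ and $q^l_m$ are continuous functions of $V_m$.

Using the first versions of the masks, put
$$a^k_m=\max_{k<n<m}a_n^{k,n},\qquad D^k_m=[6a^k_m]\,c_m(f^k)+2\sum_{p\text{ auxiliary, born at }k}c_m(p),\qquad D_m=\sum_{k<m}D_m^k.$$
Let $\Gamma_m$ be a finite set containing $0$, $1$, the values of each $p_m$ off $F_m(p)$, and their images under $\vartheta$. The maximum in (3) can be positive only where $a^k_m>1/6$. Hence at most $D_m(x)$ coordinates of $V_m(x)$ lie outside $\Gamma_m$.

Write $\Lambda^y_{n,m}=\Lambda^y_{n+1}\cdots\Lambda^y_m$, and similarly $S^y_{n,m}$. Let $v^n_m(x)$ be the total squared norm of the site-$0$ rows of $S^x_{n,m}$. This measures how much of the level-$n$ noise is still random after stage $m$. We have $v^n_n=s_n$, and by (S3) the continuous functions $v^n_m$ decrease in $m$.

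### 6.2. Stage $m$

**Step 1: substitute.** We use Proposition 5.1 with $s_{m-1},R_{m-1},\varepsilon_m,d_{m-1},V_m,\Gamma_m,D_m$. The family $\mathcal Q$ consists of all coordinates of $V^l_m$ and $q^l_m$ with $l<m$.

Take $H=H_m$ large, as specified below. Every base has a closed neighbourhood that is a base. So there are a base $B$ and a continuous $\zeta:X\to[0,1]$, zero off $B$, such that the tower over $\{\zeta=1\}$ has measure greater than $1-2^{-m}$ for every $\mu$.

A bar denotes the ergodic average over $[0,H)$. With the constants $\tau_n$ from earlier stages, put $\ell=H\zeta\max_{1\le n<m}\theta_n$, where
$$\theta_n=\min\left\{\Big[\frac{\bar v^n_{m-1}-\bar D_m}{\tau_n}-1\Big],\ \min_{1\le k<n}\Big[4-\frac{\bar v^k_{m-1}}{\tau_k}\Big],\ \min_{1\le k<n}\big[2-2^k(1-\bar a^k_m)\big]\right\}.\tag{4}$$
As in a priority argument, we act for level $n$ only if its variance can be reduced and all earlier levels are in order.

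For $1\le k<m$ define the new masks by
$$\ell^k=H\zeta\,\big[2-2^{k+1}\bar c_m(f^k)\big],\qquad a_m^{k,m}=\sum_{0\le i<H}[\ell^k\circ T^{-i}-i].$$

Let $A_m$ and $A_m^\circ$ be the sets determined by $\ell$. The closed set
$$Y=\{T^ix:\ x\in B,\text{ and }|i|\le R_{m-1},\text{ or }|i-\ell(x)|\le R_{m-1}+1,\text{ or }|i-\ell^k(x)|\le1\text{ for some }k\}$$
has measure $O(1/H)$, uniformly in $\mu$. Here and below in this step, implied constants do not depend on $H$. By (F1), choose an open $N_m\supset Y$ and a continuous $c:X\to[0,1]$, equal to $1$ on $\overline{N_m}$, with $\operatorname{cap}c=O(1/H)$.

The open set $Z_m=A_m^\circ\cup N_m$ contains $\bigcup_{|j|\le R_{m-1}}T^jA_m$. Choose $\chi$ equal to $1$ on that union and with support in $Z_m$. Proposition 5.1 now gives $\Theta_m$. Its functions $\chi,b,e$ are the first versions of $\chi^m,b^m,e^m$, so its $q$ is $q^m$.

Give each new auxiliary parameter the set $\overline{N_m}$ and the cost $c$. Give $f^m$ the set $X$ and the cost $1$.

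For large $H$ we have $\sqrt H\ge2^{m+1}$ and the following.

**(H1)** The capacities of the costs of the new auxiliary parameters sum to at most $2^{-m-1}$. In particular $\mu(N_m)\le2^{-m}$ for all $\mu$.

**(H2)** For $k<m$,
$$\operatorname{cap}\big([6a^k_{m+1}]c_m(f^k)\big)\le\max\big\{2^{-k},\ \operatorname{cap}([6a^k_m]c_m(f^k))\big\}+2^{-m}.$$
Indeed, on columns with $\ell^k>0$ the average of $c_m(f^k)$ is at most $2^{-k}$. On the complementary intervals, which number at most one per $H$ steps, we have $a^k_{m+1}=a^k_m$, and (F1) applies.

**(H3)** For $k<m$, the average of $D^k_m$ over any orbit segment of length at least $\sqrt H$ is at most $4\cdot2^{-k}$. This follows from (F1), because (H1) and (H2) at earlier stages give $\operatorname{cap}D^k_m\le3\cdot2^{-k}$.

**(H4)** If $n<m$ and $\ell(x)\ge\sqrt H$, the average of $v^n_m-D_m$ over the active interval of $x$ is at most $1/m$. Indeed, $S^x_{n,m-1}$ is a contraction whose rows reach at most $R_{m-1}$ sites away. So (S3) bounds the sum of $v^n_m$ over this interval by the sum of $D_m$ plus $O(1)$.

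Put $R_m=2R_{m-1}+H_m$. At every lower level, the site-$0$ entry of the image of $z\in\mathcal X_m$ depends only on the sites $|i|\le R_m$ of $z$.

**Step 2: choose tolerances.** Put $|\omega|_m=\max_{|i|\le R_m}|\omega_i|$. Choose $K_m$ so that $\mathbb P(|\omega|_m>K_m-1)\le\varepsilon_m$ for every centred Gaussian $\omega\in(\mathbb R^{s_m})^{\mathbb Z}$ with covariance at most $I$.

Write $y\sim_m y'$ if $\|q^m(y_i)-q^m(y'_i)\|_\infty\le\delta_m$ for all $|i|\le R_m$. By (S1), (S2) and uniform continuity, we can choose $0<\delta_m<1/3$ so that the following hold whenever $|\omega|_m\le K_m$.

**(C1)** If $x\in X$, $y\sim_m x$ and $n<m$, then the site-$0$ entries of
$$S^x_{n,m-1}(\Lambda^y_m\omega-\Lambda^x_m\omega)\quad\text{and}\quad S^x_{n,m-1}(S^y_m-S^x_m)\omega$$
have norm at most $\varepsilon_m$.

**(C2)** If $x\in A_m^\circ$, $y\sim_m x$, $y'\sim_m x$ and $|\omega-\omega'|_m\le\delta_m$, then at every level below $m$ the images of $(y,\omega)$ and $(y',\omega')$ have $2^{-m}$-close entries at site $0$.

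Let $P_m$ be the number of parameters born so far. Choose positive $\tau_m$, $\rho_m\le\rho_{m-1}/2$ and $\varepsilon_{m+1}$ with
$$6(2R_m+1)\sqrt{\tau_m}\le2^{-m}\delta_m,\qquad 20P_m^2(2R_m+1)\rho_m\le\delta_m\varepsilon_m,$$
$$\varepsilon_{m+1}\le\min\big(\varepsilon_m/2,\ \rho_m,\ \sqrt{\tau_m}/100\big).$$

**Step 3: round the parameters.** A *target* for $p_m$ is a continuous finite-valued function $\hat p:G\to[0,1]$ equal to $p_m$ off $F_m(p)$. Its domain $G\supset X\setminus F_m(p)$ must be open with negligible complement.

There is a target with $|\hat p-p_m|\le\rho_m$. Take a grid $0=t_0<\dots<t_N=1$ of mesh at most $\rho_m$ containing the values of $p_m$ off $F_m(p)$. Separate $\{p_m\le t_i\}$ from $\{p_m\ge t_{i+1}\}$ by open sets $O_i^-,O_i^+$ as in Theorem 3.1. On $\bigcap_i(O_i^-\cup O_i^+)$ put $\hat p(x)=t_j$, where $j=\#\{i:x\in O_i^+\}$.

Theorem 3.1 also gives an open $U_m$, with negligible boundary, such that $\operatorname{supp}\chi\subset U_m$ and $\overline{U_m}\subset Z_m$.

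Give each newborn parameter a $\rho_m$-close target. For each older parameter, use a new $\rho_m$-close target on $U_m$, keep the old target off $\overline{U_m}$, and remove $\partial U_m\cap F_m(p)$ from the domain. Call the resulting target $\hat p$ and its domain $G_m(p)$.

For $p$ born at stage $k$, the compact set
$$\bigcup_{k\le n\le m}\Big(\{x:\operatorname{dist}(x,X\setminus G_n(p))\ge1/m\}\setminus\bigcup_{n<l\le m}Z_l\Big)$$
lies in $G_m(p)$. Choose a continuous $\psi:X\to[0,1]$ with support in $G_m(p)$ and equal to $1$ on an open neighbourhood $O$ of this set. Put
$$p_{m+1}=p_m+\psi(\hat p-p_m),\qquad F_{m+1}(p)=F_m(p)\setminus O,$$
$$c_{m+1}(p)=\min\big(c_m(p),\ [1-m\operatorname{dist}(\cdot,F_{m+1}(p))]\big).$$
Then $\hat p$ is also a target for $p_{m+1}$.

Count the distance to the target as zero outside its domain. Each move reduces this distance by the amount moved, and the change of target at stage $n$ increases it by at most $\rho_n$. Therefore
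$$\sum_{n\ge m}|p_{n+1}-p_n|\le2\rho_m\quad\text{on }U_m,\text{ and on all of }X\text{ if }p\text{ is born at stage }m.\tag{5}$$
The choice of $O$ also gives
$$c_m(p)(x)\to0\quad\text{if }x\text{ lies in every }G_n(p)\text{ and in only finitely many }Z_l.\tag{6}$$

**Step 4: choose the metric.** Choose a bounded complete compatible metric $d_m$ on $\mathcal X_m$ for which $\Theta_m$ and the coordinate projection to $\mathcal X_{m-1}$ are $1$-Lipschitz. Require also that the following finitely many bounded continuous functions of $(y,\omega)$ be $1$-Lipschitz. Here $g$ ranges over the coordinates of $V^l$ and $q^l$, its time-$n$ version is $g_n$, and $(y',\omega')=\Theta_m(y,\omega)$.

- $|g_n(y_0)-g_{m+1}(y_0)|$ for $l\le n\le m$, and $|g_m(y'_0)-g_m(y_0)|$ for $l<m$;
- $\big[\,|S^y_{l,m}\omega|_l-K_l+1\big]$ and $\big[\,|(S^y_{l,m}\omega)_0|\,\big]$ for $1\le l\le m$;
- $\arctan\omega_0^{\rm spare}$.

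This completes stage $m$.

## 7. Proof of Theorem A

### 7.1. The limiting laws

A *chain of height $M$* starts with $z_M=(x,\omega)$ of law $\mu\times\gamma$ on $\mathcal X_M$ and continues by $z_{m-1}=\Theta_mz_m$. Write $z_m=(x_m,\omega_m)$. By (S4),
$$d_m(\operatorname{law}z_m,\ \mu\times\gamma)\le2\varepsilon_{m+1}.\tag{7}$$
Raising the height from $M$ to $M+1$ changes the law of $z_m$ by at most $\varepsilon_{M+1}$.

So the laws converge, uniformly in $\mu$, to an invariant law $\lambda_\mu$ on the Polish inverse limit of the $\mathcal X_m$. The map $\mu\mapsto\lambda_\mu$ is continuous and affine. It is injective by (7).

Lemma 2.2 applies to $\{\lambda_\mu\}$, with $\mathcal A$ the closure of the bounded continuous functions of a single level. Indeed, let $f$ be such a function of $z_l$, let $t>0$, and consider $f+t\arctan\omega^{\rm spare}_{m,0}$. The spare is not used by $\Theta_m$. By (7), as $m\to\infty$, the joint law of $z_l$ and this arctangent tends uniformly in $\mu$ to the product of the law of $z_l$ and a fixed nonatomic law. These products form a compact set, and each gives measure zero to the closed set $\{(z,u):f(z)+tu=0\}$. So the measure of the zero set of the perturbed function tends to zero uniformly in $\mu$.

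By Lemma 2.2 and (R1), it remains to prove that $\lambda_\mu\cong\mu$ for ergodic $\mu$.

### 7.2. Later stages preserve earlier data

**Lemma 7.1.** *Let $g$ be a coordinate of $V^l$ or $q^l$ with $\sum_{n\ge l}|g_{n+1}-g_n|\le\rho$ on $X$. In a chain of height $M\ge m\ge l$,*
$$\mathbb E|g_l(x_{m,0})-g_l(x)|\le2\rho+8\varepsilon_{m+1}.$$

*Proof.* Assume $m<M$. Omitting the site index, pass through
$$g_l(x_m),\ g_{m+1}(x_m),\ g_{m+1}(x_{m+1}),\ g_{m+2}(x_{m+1}),\ \dots,\ g_M(x),\ g_l(x).$$
By (7) and Step 4, the steps that change the function contribute at most $2\rho+2\sum_{n>m}\varepsilon_n$. Using also (S4), those that change the point contribute at most $\sum_{n>m}(\varepsilon_n+2\varepsilon_{n+1})$. ∎

Every coordinate of $q^l$ satisfies the hypothesis with $\rho=6P_l\rho_l$. On $U_l$ this follows from (5). Off $U_l$, the last block of $q^l_n$ vanishes for all $n$, and (5) applies to the other coordinates. Markov's inequality gives
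$$\mathbb P(x_m\sim_l x)\ge1-\varepsilon_l\qquad(l\le m\le M).\tag{8}$$

### 7.3. A dichotomy

Fix an ergodic $\mu$. The functions $v^k_m$, $a^k_m$ and $D^k_m$ converge boundedly as $m\to\infty$. Let $v^k,a^k,D^k$ be the integrals of their limits, and put $D=\sum_kD^k$.

By (F2) and (H3), for a.e. $x$, the averages of $v^k_m$, $v^k_{m-1}$, $a^k_m$ and $D_m$ over orbit segments that contain $x$ and have length at least $\sqrt{H_m}$ tend to $v^k,v^k,a^k$ and $D$.

Call $\mu$ *complete* if $v^k\le4\tau_k$ and $1-a^k\le2^{1-k}$ for all $k\ge1$.

**Lemma 7.2.** *If $\mu$ is not complete, then almost every point lies in only finitely many $Z_m$, and $\mu$ has infinite entropy.*

*Proof.* Suppose that completeness fails at $k$. Suppose that a typical point $x$ lies in infinitely many $A_m$. Active intervals with $\ell<\sqrt{H_m}$ cover measure at most $2^{-m}$. So for all large such $m$, the column of $x$ has $\ell\ge\sqrt{H_m}$, and (H4) gives $v^n\le D$ for every $n$.

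At the base of this column, all $\theta_n$ with $n>k$ eventually vanish, by (4). So some fixed $n\le k$ has $\theta_n>0$ infinitely often. This gives $v^n-D\ge\tau_n$, a contradiction. Since $Z_m\subset A_m\cup N_m$, the first assertion follows from (H1).

Suppose now that $\mu$ has finite entropy. By (6), all costs tend to zero a.e., so $D=0$. Almost every point eventually lies in the tower over $\{\zeta=1\}$. For each fixed $j$, its column eventually has $\ell^j=H_m$. Thus $a^j=1$ for all $j$.

Since $\mu$ is not complete, there is then a least $n$ with $v^n>2\tau_n$. By (4), eventually $\theta_n=1$ at the base of the column of $x$. So $x\in A_m$ for all large $m$, a contradiction. ∎

### 7.4. Measures that are not complete

By (8) and $\delta_l<1/3$, in every chain of height at least $m$,
$$\mathbb P\big(\chi^l_l(x_{l,0})>1/3\text{ for some }n<l\le m\big)\le\mu\Big(\bigcup_{l>n}Z_l\Big)+\sum_{l>n}\varepsilon_l.$$
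The event is open, so the bound passes to $\lambda_\mu$. By Lemma 7.2 it tends to zero with $n$. Hence $\lambda_\mu$-almost surely $\chi^l_l(x_{l,0})\le1/3$ for all large $l$.

By (S2), every coordinate of $z_l$ is then eventually constant in $l$. Call the limit $z_\infty$. By (7), its law is the product of $\mu$ with i.i.d. Gaussian noise in $(\mathbb R^{\mathbb N})^{\mathbb Z}$.

Again by (S2), for all large $n$ the level $z_n$ agrees with the projection of $z_\infty$ on the whole window $[-R_n,R_n]$. That window determines the site-$0$ entries of all lower levels. So $z_\infty$ determines every level, and $\lambda_\mu$ is isomorphic to the product of $\mu$ and a Bernoulli shift. By Lemma 7.2 and (R2), $\lambda_\mu\cong\mu$.

### 7.5. Complete measures

If $x\notin\bigcup_{l>n}A_l$, then $v^n_m(x)=s_n\ge1$ for all $m\ge n$. So the set of such $x$ has measure at most $4\tau_n$, which tends to zero. Together with (H1), this shows that almost every point lies in infinitely many $A_n^\circ$.

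**The law $\lambda_\mu$ is a factor of $\mu$.** For a random sequence $\xi$ write $\|\xi\|=\mathbb E\min(1,|\xi_0|)$. Fix $k<n_1$, and choose $m>n_1$ with $\int v^n_m\,d\mu\le5\tau_n$ for $k<n\le n_1$. For such $n$, in any chain of height $M\ge m$,
$$\omega_n-\Lambda^x_{n,m}\omega_m=\sum_{l=n+1}^mS^x_{n,l-1}\big(\Lambda_l^{x_l}\omega_l-\Lambda^x_l\omega_l\big),$$
$$\big(S^{x_m}_{n,m}-S^x_{n,m}\big)\omega_m=\sum_{l=n+1}^mS^x_{n,l-1}\big(S_l^{x_m}-S^x_l\big)S^{x_m}_{l,m}\omega_m.$$

By (7) and Step 4, each of $|\omega_l|_l$ and $|S^{x_m}_{l,m}\omega_m|_l$ exceeds $K_l$ with probability at most $2\varepsilon_l$. By (8) and (C1), the $l$-th term of either sum has $\|\cdot\|\le4\varepsilon_l$. Also, by (7) and Step 4,
$$\|S^{x_m}_{n,m}\omega_m\|\le\sqrt{5\tau_n}+2\varepsilon_{m+1}.$$
Consequently
$$\|\omega_n-\Lambda^x_{n,m}0\|\le\sqrt{5\tau_n}+18\varepsilon_{n+1}\le3\sqrt{\tau_n}.$$

Now run chains of all heights from the same $x$, with independent noises. For two chains of heights at least $m$ we get $\|\omega_n-\omega'_n\|\le6\sqrt{\tau_n}$. Hence $|\omega_n-\omega_n'|_n>\delta_n$ has probability at most $2^{-n}$.

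So, outside an event of probability $2^{-n}+4\varepsilon_n\le5\cdot2^{-n}$, condition (C2) applies at stage $n$ whenever $x\in A_n^\circ$. The two chains therefore have $2^{-k}$-close site-$0$ entries at all levels up to $k$, except with probability at most
$$5\cdot2^{-k}+\mu\Big(X\setminus\bigcup_{k<n\le n_1}A_n^\circ\Big).$$
Choosing $k$, then $n_1$, then $m$ large shows that the chains converge in probability. The limit is measurable with respect to $x$ and each tail of the sequence of independent noises, so it is a function of $x$ alone. It is equivariant and has law $\lambda_\mu$.

**The factor map is an isomorphism.** Fix $k$, and let $g$ be the coordinate (3) of $V^l$. By (5), Lemma 7.1 applies to it with $\rho=8\rho_k$. Letting the height tend to infinity, we see that $g_l$ is within $16\rho_k+8\varepsilon_{l+1}$, in $L^1(\mu)$, of a function measurable with respect to the factor.

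Where $a^k_l\ge5/6$, the function $g_l$ is within $2\rho_k$ of the original $f^k$. For large $l$, completeness shows that the remaining set has measure at most $13\cdot2^{-k}$. So $f^k$ is within $O(2^{-k})$, in $L^1(\mu)$, of a function measurable with respect to the factor. Every tail of $(f^k)$ is dense in $C(X,[0,1])$, so the factor is the whole system.

This proves Theorem A. ∎

## 8. Proof of Theorem B

### 8.1. Each face embeds in a zero-dimensional system

Case (d) is given, and case (a) follows from Theorem A. Write $X=X_n$.

In case (c), apply Lemma 2.2 to the measures $\mu\times\mathrm{Leb}^{\mathbb Z}$, $\mu\in K_n$, on $X\times[0,1]^{\mathbb Z}$. To check its hypothesis, perturb a function of $x$ and finitely many noise coordinates by a small multiple of an unused coordinate. Then use (R2).

In case (b), $\Delta=\operatorname{ex}K_n$ is a compact C-space of nonatomic ergodic measures. We verify the hypothesis of Lemma 2.2 by perturbing and patching, in the spirit of [KKP]. Given $f\in C(X)$ and $\varepsilon>0$, put $\mathcal H_0=\{f\}$ and $r_0=\varepsilon$.

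Suppose that a compact set $\mathcal H_{j-1}\subset C(X)$ and $r_{j-1}>0$ are given. For each $\mu\in\Delta$ there is a continuous $s$ with $\|s\|_\infty\le r_{j-1}/2$ and $\mu(h+s=0)<\varepsilon$ for all $h\in\mathcal H_{j-1}$. To find it, take $N>2/\varepsilon$. Partition $X$ into finitely many cells on which each $h$ oscillates by less than $r_{j-1}/(2N)$. Split each cell into $N$ pieces of equal measure. Let $s=ir_{j-1}/(2N)$ on a compact set filling almost all of the $i$-th piece. In each cell, at most one of these compact sets contains zeros of $h+s$.

By compactness there are a finite open cover $\mathcal U_j$ of $\Delta$, such functions $s_{j,U}$, and $0<r_j\le r_{j-1}/2$, with
$$\mu(|h+s_{j,U}|\le2r_j)<\varepsilon\qquad(\mu\in U\in\mathcal U_j,\ h\in\mathcal H_{j-1}).$$
Put $\mathcal H_j=\mathcal H_{j-1}+\operatorname{conv}(\{0\}\cup\{s_{j,U}:U\in\mathcal U_j\})$.

The C-property and compactness give continuous $t_{j,U}:\Delta\to[0,1]$, $j\le j_0$, supported in $U$. For fixed $j$ their supports are disjoint, and at each $\mu$ some $t_{j,U}$ equals $1$. The function $g_\mu=f+\sum t_{j,U}(\mu)s_{j,U}$ then satisfies $\mu(|g_\mu|\le r_{j_0})<\varepsilon$.

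Extend the $t_{j,U}$ continuously to all probability measures, keeping $t_{j,U}\ge0$ and $\sum_Ut_{j,U}\le1$. Define $g(x)$ by the same formula, with $\mu$ replaced by a long empirical measure of $x$. Then $\|g-f\|_\infty\le\varepsilon$. The mean ergodic theorem is uniform on $\Delta$, by subadditivity and Dini's theorem. So $\mu(g=0)<2\varepsilon$ for all $\mu\in\Delta$ when the length is large, as required.

### 8.2. Joining the faces

By (R1), realize each $\Phi|_{K_n}$ in an aperiodic zero-dimensional system $Z_n$. Let $C_n=(\mathbb N\times Z_n)\cup\{*\}$ be the one-point compactification, and put $C=\prod_nC_n$. Let $\mathcal M_n$ be the set of invariant measures on $C^{\mathbb Z}$ whose rows after the $n$-th are blank, that is, identically $*$. Let $L_n$ be the closed face $\operatorname{conv}(K_1\cup\dots\cup K_n)$, with $L_0=\emptyset$. Fix locally constant functions $f_i$ on $C^{\mathbb Z}$, with $|f_i|\le1$ and dense linear span.

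Let $G_0$ be the constant map to the blank measure. We construct continuous affine maps $G_n:K\to\mathcal M_n$ such that:

1. $G_n=G_{n-1}$ on $L_{n-1}$;
2. $|G_n(p)(f_i)-G_{n-1}(p)(f_i)|\le2^{2-n}$ for $i\le n$ and $p\in K$;
3. for $e\in\operatorname{ex}K_n\setminus L_{n-1}$, the measure $G_n(e)$ is the image of $e\in M(Z_n)$ under an equivariant map that writes the orbit of the point in row $n$.

Then $\lim G_n$ is continuous and affine. It preserves the isomorphism type at each extreme point, and the last nonblank row determines that point. So it embeds $\Phi$ in $C^{\mathbb Z}$, and (R1) finishes the proof.

For the inductive step write $Z=Z_n$, identify $K_n$ with $M(Z)$, and put $L=K_n\cap L_{n-1}$ and $G=G_{n-1}|_{K_n}$.

**Approximate codes.** For $j\ge1$ there is a continuous equivariant $\Psi_j:Z\to C^{\mathbb Z}$, with $n$-th row $(k_j,T^tz)_t$ and later rows blank, such that
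$$\Big|\int f_i\circ\Psi_j\,d\mu-G(\mu)(f_i)\Big|\le2^{-j-n}\qquad(i\le j+n,\ \mu\in M(Z)).\tag{9}$$
Indeed, Krieger's marker lemma gives clopen Kakutani–Rokhlin partitions with tall columns and small levels. The empirical measure of each column is close to some invariant measure $\mu'$. In the first $n-1$ rows, write along that column a word with statistics close to $G(\mu')$. Take $k_j$ large, so that row $n$ is close to blank. Affinity and uniform continuity of $G$ give (9).

**Sets avoiding $L$.** Given positive numbers $\eta_m$, there are increasing Borel sets $Y_m\subset Z$ such that:

- each $Y_m$ is a limit in measure of clopen sets, uniformly over $M(Z)$;
- $\mu(Y_m\triangle TY_m)\le\eta_m$ for all $\mu$;
- $\mu(Y_m)=0$ for $\mu\in L$, while $\mu(Y_m)\to1$ for ergodic $\mu\notin L$.

If $L$ is empty, take $Y_m=Z$. Otherwise fix a rapidly decreasing sequence $\delta_j$. We construct clopen sets $E_j$ with $\max_{\mu\in L}\mu(E_j)<\delta_j$.

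Choose $0<r_j<1/j$ so that, if $j>1$, every probability measure within $2r_j$ of $L$ gives $E_{j-1}$ mass less than $\delta_{j-1}$. Take a clopen Kakutani–Rokhlin partition with heights greater than $2/\delta_j$, such that the empirical measures within each column differ by less than $r_j$. Let $E_j$ be the union of the columns whose empirical measure, at a chosen base point, is more than $r_j$ from $L$.

Every invariant $\mu$ is the barycenter of its column empirical measures. As the heights grow, all limiting distributions of these measures live on $M(Z)$. Since $L$ is a compact face, sufficiently tall columns give $\max_{\mu\in L}\mu(E_j)<\delta_j$. The same argument for the face $\{\mu\}$ gives $\mu(E_j)\to1$ for ergodic $\mu\notin L$.

By the choice of $r_j$, we have $\mu(E_{j-1}\setminus E_j)\le\delta_{j-1}$ for every $\mu$. Hence $Y_m=\bigcap_{j\ge m}E_j$ has the three properties.

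**The new map.** Put $Y_0=\emptyset$. Define $\phi_m(z)_t=\Psi_j(z)_t$ if $T^tz\in Y_j\setminus Y_{j-1}$ with $j\le m$, and $\phi_m(z)_t=\Psi_{m+1}(z)_t$ otherwise. By the first property, $\mu\mapsto(\phi_m)_*\mu$ is continuous and affine.

Let $m'>m$ and $i\le m+n+1$. The maps $\phi_{m'}$ and $\phi_m$ differ by using $\Psi_j$ instead of $\Psi_{m+1}$ on disjoint almost invariant sets, for $m+2\le j\le m'+1$. By (9), all invariant integrals of $f_i\circ\Psi_j-f_i\circ\Psi_{m+1}$ have absolute value at most $2^{-m-n}$.

By (F1), the integral of this difference over the $j$-th set is therefore at most $\frac32\cdot2^{-m-n}$ times the measure of that set, in absolute value, plus an error $O(\eta_{j-1}+\eta_j)$. Windows that cross the boundary of one of these sets give errors of the same form. The implied constants depend only on the $\Psi_j$ and the $f_i$, which were chosen first. Taking the $\eta_j$ small enough gives
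$$\Big|\int(f_i\circ\phi_{m'}-f_i\circ\phi_m)\,d\mu\Big|\le2^{1-m-n}\qquad(\mu\in M(Z)).$$

So $G'(\mu)=\lim_m(\phi_m)_*\mu$ is continuous and affine. Taking $m=0$ and using (9) gives condition 2 on $K_n$. On $L$ we have $(\phi_m)_*\mu=(\Psi_{m+1})_*\mu$, so $G'=G$ there. For ergodic $\mu\notin L$, each entry of $\phi_m$ is eventually constant a.e., which gives condition 3.

The maps $G'$ and $G_{n-1}|_{L_{n-1}}$ agree on $L$. By uniqueness of barycentric decomposition they define an affine map on $L_n$. It is continuous because $L_n$ is a quotient of the compact space $[0,1]\times K_n\times L_{n-1}$. Extend it to $K$ by (R3), applied to the multifunction into $\mathcal M_n$ defined by condition 2. This gives $G_n$ and proves Theorem B. ∎

## References

[Au] T. Austin, *Measure concentration and the weak Pinsker property*, Publ. Math. IHÉS 128 (2018), 1–119.

[D06] T. Downarowicz, *Minimal models for noninvertible and not uniquely ergodic systems*, Israel J. Math. 156 (2006), 93–110.

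[D08] T. Downarowicz, *Faces of simplexes of invariant measures*, Israel J. Math. 165 (2008), 189–210.

[DH] T. Downarowicz, D. Huczek, *Faithful zero-dimensional principal extensions*, Studia Math. 212 (2012).

[DJLQ] T. Downarowicz, L. Jin, W. Lusky, Y. Qiao, *Zero-dimensional isomorphic dynamical models*, arXiv:1811.02206.

[El] R. Eldan, *Thin shell implies spectral gap up to polylog via a stochastic localization scheme*, Geom. Funct. Anal. 23 (2013).

[EN] G. A. Elliott, Z. Niu, *On the small boundary property, $\mathcal Z$-absorption, and Bauer simplexes*, arXiv:2406.09748.

[GLT] Y. Gutman, E. Lindenstrauss, M. Tsukamoto, *Mean dimension of $\mathbb Z^k$-actions*, arXiv:1510.01605.

[Gu] Y. Gutman, *Mean dimension and Jaworski-type theorems*, arXiv:1208.5248.

[KKP] D. Kerr, G. Kopsacheilis, S. Petrakos, *Bauer simplices and the small boundary property*, arXiv:2404.04634.

[KO] I. Kornfeld, N. Ormes, *Topological realizations of families of ergodic automorphisms, multitowers and orbit equivalence*, Israel J. Math. 155 (2006).

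[La] A. J. Lazar, *Spaces of affine continuous functions on simplexes*, Trans. Amer. Math. Soc. 134 (1968).

[Li] E. Lindenstrauss, *Mean dimension, small entropy factors and an embedding theorem*, Publ. Math. IHÉS 89 (1999).

[LW] E. Lindenstrauss, B. Weiss, *Mean topological dimension*, Israel J. Math. 115 (2000).

[Ni] Z. Niu, *Comparison radius and mean topological dimension: Rokhlin property, comparison of open sets, and subhomogeneous C\*-algebras*, arXiv:1906.09172.
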